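\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{notation}[subsubsection]{Notation}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\Fbar}{\overline{\mathbb F}_q}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\PConf}{PConf}
\DeclareMathOperator{\Hur}{Hur}
\DeclareMathOperator{\CHur}{CHur}
\DeclareMathOperator{\Surj}{Surj}
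\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\AR}{AR}
\DeclareMathOperator{\PR}{PR}

\title{The higher uniformity of Hurwitz spaces and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the number of $G$-extensions of $\FF_q(t)$ with a given branch
polynomial, less its expected value, has exponentially small correlation with
every polynomial phase of bounded degree, provided $q$ is large. As a first
application, Bhargava's count of $S_d$-fields and the Cohen--Lenstra moments
persist on every large enough set of discriminants cut out by equations of
bounded degree, however singular. As a second application, over large prime
fields these statistics are independent along every system of linear forms of
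finite complexity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a finite group generated by a conjugacy class $c$. The Hurwitz space
of connected $G$-covers of the line, with $n$ branch points of type $c$, is a
finite cover of the space $\Conf_n$ of monic squarefree polynomials of degree
$n$. Building on work of Ellenberg, Venkatesh, and Westerland \cite{EVW},
Landesman and Levy \cite{LL1,LL2,LL3} proved that each of its components has the
rational homology of $\Conf_n$ in a range of degrees linear in $n$. For large
$q$, this determines the mean of the function $a(f)$ counting $G$-extensions of
$\FF_q(t)$ branched at $f$. Function field versions of the conjectures of
Cohen--Lenstra, Malle, and Bhargava are statements about such means.

The heuristics behind those conjectures predict much more than a mean. They
treat $a(f)$ as random, so no simple condition on the squarefree polynomial $f$
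should bias it. In this paper we prove that prediction for all algebraic
conditions of bounded degree on the coefficients of $f$, with a power saving. The
number of conditions may be a positive proportion of $n$, and nothing is assumed
about the variety they define.

We describe two applications in \S\ref{ss:sets} and \S\ref{ss:patterns}. Both
follow from a single estimate for exponential sums on Hurwitz spaces,
Theorem~\ref{t:main}, stated in \S\ref{ss:main}.

\subsection{Arithmetic statistics on algebraic sets}\label{ss:sets}

Bhargava's heuristic \cite{Bha} predicts that a squarefree polynomial of even
degree is, on average, the discriminant of $1/d!$ fields of degree $d$ split at
infinity. The Cohen--Lenstra heuristic predicts that the class group of a real
quadratic field has, on average, $1/|H|$ surjections onto an abelian group $H$ of
odd order.

\begin{notation}\label{n:sets}
Let $M_n\simeq\A^n$ be the space of monic polynomials of degree $n$ in $t$. A
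subset $Z\subset M_n(\FF_q)$ is \emph{defined in degree $k$} if it is the common
zero set of a collection of polynomials of degree at most $k$ on $M_n$. Write
$Z^{\rm sf}$ for its set of squarefree elements.

For $f$ squarefree, let $N_d(f)$ be the number of isomorphism classes of degree
$d$ field extensions of $\FF_q(t)$ which split completely at $\infty$ and have
discriminant $(f)$ over $\FF_q[t]$. Let $\Cl_f$ be the class group of
$\FF_q[t,\sqrt f]$.
\end{notation}

\begin{theorem}\label{t:sets}
Fix $k\geq1$, $d\geq3$, and an abelian group $H$ of odd order. There are
$\delta>0$ and $C$ such that the following hold for every $q>C$ prime to $k!$,
every even $n>C$, and every $Z\subset M_n(\FF_q)$ defined in degree $k$.
\begin{enumerate}
\item If $q$ is prime to $d!$, then
\[
\Bigl|\sum_{f\in Z^{\rm sf}}N_d(f)-\frac{|Z^{\rm sf}|}{d!}\Bigr|
\leq q^{(1-\delta)n}.
\]
\item If $q$ is odd and $|H|$ is prime to $q(q-1)$, then
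\[
\Bigl|\sum_{f\in Z^{\rm sf}}|\Surj(\Cl_f,H)|-\frac{|Z^{\rm sf}|}{|H|}\Bigr|
\leq q^{(1-\delta)n}.
\]
\end{enumerate}
\end{theorem}

We prove this in \S\ref{ss:proof-sets}, together with its analog for other
groups.

\begin{remark}
By Warning's second theorem, a nonempty $Z$ cut out by $s$ equations of degree at
most $k$ has at least $q^{n-ks}$ points. So the error above is exponentially
smaller than $|Z|$ for all $s\leq\delta n/2k$. For instance, one may prescribe a
positive proportion of the coefficients of $f$, of $f^2$, and of $ff'$, in
arbitrary positions, together with a congruence to a modulus of degree
proportional to $n$.
\end{remark}

\begin{remark}
The case $Z=M_n(\FF_q)$ is due to Landesman and Levy \cite{LL1,LL2}. They
count $S_d$-fields of arbitrary discriminant in \cite{LL3}. Santens \cite{San}
found the leading constant for general groups, and Ma \cite{Ma2} improved the
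error terms. Over $\mathbb Q$, Taniguchi and Thorne \cite{TT} count cubic fields
with discriminant in an arithmetic progression. We know of no earlier result
for general nonlinear conditions, even when $d=3$.
\end{remark}

\subsection{Linear patterns of discriminants}\label{ss:patterns}

Green, Tao, and Ziegler \cite{GT,GTZ} counted the prime values of any system of
linear forms no two of which have proportional linear parts. Our second
application is the corresponding statement for discriminants of fields and for
class groups.

\begin{notation}\label{n:forms}
Let $p$ be a prime and let $V$ be the space of polynomials of degree less than
$n$. A \emph{system of finite complexity} is a collection of maps
\[
\lambda_j:V(\FF_p)^s\to M_n(\FF_p),\qquad
\lambda_j(x_1,\dots,x_s)=f_j+\sum_{i=1}^s u_{ji}x_i\qquad(1\leq j\leq m),
\]
where the $f_j\in M_n(\FF_p)$ are arbitrary and the vectors
$(u_{ji})_i\in\FF_p^s$ are nonzero and pairwise nonproportional.
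\end{notation}

\begin{theorem}\label{t:patterns}
For $1\leq j\leq m$, let $W_j(f)$ be either $d_j!\,N_{d_j}(f)$ with $d_j\geq3$,
or $|H_j|\cdot|\Surj(\Cl_f,H_j)|$ with $H_j$ abelian of odd order. Let $p$ be a
prime, sufficiently large in terms of these choices, with $p-1$ prime to each
$|H_j|$. There is $\beta>0$ such that, uniformly over even $n$ and over systems
of finite complexity,
\[
\EE\Bigl[\ \prod_{j=1}^mW_j(\lambda_j(x))\ \Bigm|\
\text{every $\lambda_j(x)$ is squarefree}\Bigr]=1+O\bigl(\exp(-n^\beta)\bigr).
\]
\end{theorem}

This is a special case of Theorem~\ref{t:patterns-general}. The event on which we
condition has probability at least $1-m/p$.

\begin{example}
Fix any $d_1,\dots,d_m\geq3$. For $p$ large and $n$ large and even, there are
progressions $f,f+g,\dots,f+(m-1)g$ in $M_n(\FF_p)$ whose $j$th term is the
discriminant of an $S_{d_j}$-field, and Theorem~\ref{t:patterns} counts the
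corresponding tuples of fields. It also computes the joint moments of the class
groups along such progressions.
\end{example}

\subsection{Exponential sums on Hurwitz spaces}\label{ss:main}

\begin{notation}\label{n:a}
Throughout, $G$ is a nontrivial finite group and $c$ is a conjugacy class which
generates $G$ and is closed under taking powers prime to $|G|$. Let $r$ be the
order of an element of $c$. Examples are the transpositions in $S_d$, the
involutions in $H\rtimes\{\pm1\}$, and any class of involutions in a nonabelian
simple group. The prime power $q$ is prime to $|G|$ and has characteristic $p$.

For $f\in M_n(\FF_q)$, let $a(f)$ be the number of continuous surjections
$\Gal(\FF_q(t)^{\rm sep}/\FF_q(t))\to G$ such that $\infty$ splits completely,
the product of the ramified primes is $f$, and each nontrivial inertia group is
generated by an element of $c$. Let $b=b(q,n)$ be the number of geometric
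components, defined over $\FF_q$, of the Hurwitz scheme $X_n$ of
\S\ref{ss:hurwitz}. Set
\[
\tilde a(f):=a(f)-b\,\mu^2(f),
\]
where $\mu^2$ is the indicator function of the squarefree polynomials.
\end{notation}

\begin{theorem}\label{t:main}
For each $k\geq1$ there are $\delta>0$ and $C$, depending only on $G$ and $k$,
with the following property. Let $q$ be prime to $k!\,|G|$, let $\psi$ be a
nontrivial additive character of $\FF_q$, let $n\geq1$, and let $Q$ be a
polynomial of degree at most $k$ on $M_n$ over $\FF_q$. Then
\[
\Bigl|\sum_{f\in M_n(\FF_q)}\tilde a(f)\,\psi(Q(f))\Bigr|
\leq C^nq^{(1-\delta)n+C}.
\]
In particular, the sum has absolute value at most $q^{(1-\delta/2)n}$ once $q$
and $n$ are large in terms of $G$ and $k$.
\end{theorem}

We prove this in \S\ref{s:proof}.

\begin{remark}
For the M\"obius function in place of $\tilde a$, estimates of this kind are due
to Bienvenu and L\^e \cite{BL}, Meilin \cite{Mei}, and Mili\'cevi\'c and
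Ran{\dj}elovi\'c \cite{MR}. Those results concern a multiplicative function,
whereas $a$ is in general far from multiplicative. Ellenberg and Shusterman
\cite{ES} and Ma \cite{Ma1} obtain cancellation in other twisted sums over
$\Conf_n$ from the homology of braid groups. A polynomial phase is wildly
ramified and is not given by a representation of the braid group.
\end{remark}

\begin{remark}
Our results fall short of the full randomness prediction in several ways. As in
\cite{LL3}, $q$ must be large in terms of $G$. We only treat one class of inertia
and covers split at $\infty$. Theorem~\ref{t:sets} says nothing about sets with
fewer than $q^{(1-\delta)n}$ elements, and Theorem~\ref{t:patterns} excludes
pairs such as $(f,f+1)$.
\end{remark}

\subsection{Summary of the proofs}

Describing covers by their structure constants shows that the sum in
Theorem~\ref{t:main} involves at most $C^n$ Frobenius eigenvalues. It is
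therefore enough to bound it over large extensions of $\FF_q$, with $n$ fixed. We
then distinguish two kinds of $Q$.

If $Q$ has high rank, then outside a locus of codimension proportional to $n$ one
can change the value of $Q$ by moving a single simple root of $f$. The Hurwitz
cover is locally constant under that motion, even where other roots collide. A
weak Lefschetz argument then passes the stable homology of the Hurwitz space to
every level set of $Q$. The method of bounding cohomology by the dimension of a
bad locus follows Katz \cite{Ka99} and Sawin \cite{Saw}.

If $Q$ has low rank and degree at least two, it is a function of few polynomials
of smaller degree, and we use induction. If $Q$ is linear of low rank, we expand
$\psi(Q)$ in ray class characters, as in \cite{Hay,BL}. Wild characters are
handled by a direct vanishing theorem. Tame characters define Hurwitz modules
over a line with a number of punctures proportional to $n$. Here it is essential
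that the stable range in \cite{LL3} does not depend on the module.

\subsection{Outline}

In \S\ref{s:sheaves} we introduce a sheaf with trace function $\tilde a$, and in
\S\ref{s:count} we reduce to large fields. We prove vanishing theorems for its
twists by characters in \S\ref{s:char} and for its restrictions to hypersurfaces
in \S\ref{s:hyp}. These are combined in \S\ref{s:proof}. The applications are
deduced in \S\ref{s:app}, and \S\ref{s:questions} lists some open problems.

\section{The Hurwitz sheaf}\label{s:sheaves}

In this section we fix notation and describe the Hurwitz cover near a
configuration with an isolated branch point.

\subsection{Hurwitz schemes}\label{ss:hurwitz}

Let $X_n$ be the scheme over $\mathbb Z[1/|G|]$ parameterizing geometrically
connected $G$-covers of $\PP^1$ which are unramified at $\infty$, have $n$ branch
points with inertia of type $c$, and have a marked point over $\infty$. The branch
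locus gives a finite \'etale map $\pi:X_n\to\Conf_n$ of degree at most $|c|^n$,
and the fiber over $f\in\Conf_n(\FF_q)$ has $a(f)$ rational points; see
\cite[\S11]{LWZ}. Over $\mathbb C$, this is the covering given by the action of
the braid group $B_n$ on the tuples in $c^n$ which generate $G$ and have product
$1$. Affine transformations of the $t$-line act compatibly on $X_n$ and
$\Conf_n$.

\begin{notation}\label{n:L}
Fix a prime $\ell\neq p$ and an isomorphism $\Ql\simeq\mathbb C$. Let $L$ be the
quotient of $\pi_*\Ql$ by the geometrically constant subsheaf with fiber
$H^0(X_{n,\Fbar},\Ql)$. It is lisse on $\Conf_n$, pure of weight $0$, and
geometrically self-dual.

Given $Q$ and $\psi$ as in Theorem~\ref{t:main}, and a finite extension $\FF$ of
$\FF_q$, put
\[
S(\FF):=\sum_{f\in M_n(\FF)}\tilde a_\FF(f)\,\psi_\FF(Q(f)).
\]
Here $\psi_\FF=\psi\circ\Tr_{\FF/\FF_q}$, and $a_\FF$, $b_\FF$, $\tilde a_\FF$
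are defined as in Notation~\ref{n:a} over $\FF$. The trace function of $L$ over
$\FF$ is $\tilde a_\FF$. We write $S(\FF)\ll|\FF|^\theta$ if this holds for all
sufficiently large $\FF$, with a constant depending on everything except $\FF$.
\end{notation}

Cohomology is always taken over $\Fbar$ unless stated otherwise. Suppose
$\mathscr N$ is lisse of weight $0$ on a smooth variety $U$ of pure dimension
$d$, and $H^i(U,\mathscr N^\vee)=0$ for $i<R$. By Poincar\'e duality, the trace
formula, and \cite{Del},
\begin{equation}\label{e:deligne}
\Bigl|\sum_{x\in U(\FF)}\Tr(\mathrm{Frob}_x\mid\mathscr N)\Bigr|
\leq\dim H^*_c(U,\mathscr N)\cdot|\FF|^{d-R/2}.
\end{equation}

\subsection{Depth}

We say a constructible complex has \emph{depth $\geq d$} if it lies in
${}^pD^{\geq d}$ for the middle perversity. We use the following facts from
\cite[\S4]{BBD}.
\begin{enumerate}
\item[(D1)] A lisse sheaf on a smooth variety of pure dimension $d$ has depth
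$\geq d$. So does its derived pushforward along an open immersion.
\item[(D2)] Restriction to a closed subscheme locally defined by one equation
lowers depth by at most $1$.
\item[(D3)] A complex of depth $\geq d$ with support of dimension at most $s$ is
concentrated in degrees $\geq d-s$.
\item[(D4)] On an affine variety, a complex of depth $\geq d$ has $H^i_c=0$ for
$i<d$.
\end{enumerate}

\subsection{Moving an isolated branch point}

\begin{notation}\label{n:FM}
Let $\PConf_n\subset\A^n$ be the space of ordered tuples $(z_1,\dots,z_n)$ of
distinct points, and let $\widetilde L$ be the pullback of $L$ to it. Let
$\overline P\to(\PP^1)^{n-1}$ be the fiber of the Fulton--MacPherson space
$\PP^1[n]$ on which one specified point equals $\infty$ \cite{FM}. It is a smooth
projective compactification of $\PConf_{n-1}$ over $\mathbb Z$ with relative
normal crossings boundary. Call its $n-1$ points $z_2,\dots,z_n$. Let
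$O\subset\A^1\times\overline P$ be the open set on which the first coordinate
$z_1$ differs from all of them. Then $\PConf_n\subset O$ is the preimage of
$\PConf_{n-1}\subset\overline P$.
\end{notation}

\begin{lemma}\label{l:local}
Over $\Fbar$, and \'etale locally near every point of $O$, the sheaf
$\widetilde L$ is the pullback of a lisse sheaf defined \'etale locally on the
complement of the boundary in $\overline P$.
\end{lemma}

\begin{proof}
The pullback of $X_n$ to $\PConf_n$ is finite \'etale over $\mathbb Z[1/|G|]$.
The generic points of the normal crossings divisor $O-\PConf_n$ have
characteristic $0$, so the cover is tamely ramified. By Abhyankar's lemma
\cite[XIII, \S5]{SGA1}, \'etale locally on $O$ it is trivialized by extracting
roots, of order prime to $p$, of the equations of the boundary components. So
$\widetilde L$ is locally a sum of tensor products of Kummer sheaves in those
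equations, which are pulled back from $\overline P$.
\end{proof}

\section{Reduction to large fields}\label{s:count}

\subsection{Counting Frobenius eigenvalues}

The following proposition lets us ignore Betti numbers for the rest of the
paper.

\begin{proposition}\label{p:count}
There is $C=C(G,k)$ such that, if $\deg Q\leq k$ and $S(\FF)\ll|\FF|^\theta$,
then $|S(\FF_q)|\leq C^nq^\theta$.
\end{proposition}

In this section, \emph{bounded} and $O(\cdot)$ refer to constants depending only
on $G$ and $k$. Put $N:=|G|$.

\begin{notation}\label{n:model}
Consider the affine space of bilinear products on $\Fbar^N$, together with
$N\times N$ matrices indexed by $G$. Let $\Omega$ be the
$\mathrm{GL}_N$-orbit of the $G$-algebra
$\mathrm{Ind}_{\langle g\rangle}^G\Fbar[x]/(x^r)$, where $g\in c$ multiplies $x$
by a primitive $r$th root of unity. By our hypothesis on $c$, this orbit does not
depend on $g$ or on the root of unity. It is therefore defined over $\FF_p$.

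Let $\mathbf d=(0=d_1<d_2\leq\dots\leq d_N)$ be integers with sum $nN(r-1)/2r$,
and let $\mathscr E=\bigoplus_i\mathscr O_{\PP^1}(-d_i)$. Let
$Y_{\mathbf d}(\FF)$ be the set of triples consisting of a polynomial
$f\in\Conf_n(\FF)$, a structure of commutative unital $\mathscr O$-algebra with
$G$-action on $\mathscr E$, and an algebra map $\eta:\mathscr E|_\infty\to\FF$,
such that
\begin{enumerate}
\item the maps $\eta\circ g$, for $g\in G$, are linearly independent;
\item the discriminant of $\mathscr E$ over $\A^1$ is a nonzero constant times
$f^{N(r-1)/r}$;
\item the fiber of $\mathscr E$ at every root of $f$ lies in $\Omega$.
\end{enumerate}
\end{notation}

\begin{lemma}\label{l:model}
For $f\in\Conf_n(\FF)$ we have
$a_\FF(f)=\sum_{\mathbf d}|Y_{\mathbf d}(\FF)_f|/|\Aut(\mathscr E)(\FF)|$.
\end{lemma}

\begin{proof}
The pushforward of the structure sheaf of a marked cover is isomorphic to
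$\mathscr E$ for a unique $\mathbf d$, by connectedness and Riemann--Hurwitz.
Each such isomorphism gives a point of $Y_{\mathbf d}(\FF)$. Distinct
isomorphisms give distinct points, since a marked connected cover has no
nontrivial automorphisms.

Conversely, take a point of $Y_{\mathbf d}(\FF)$ and let $T$ be the relative
spectrum of $\mathscr E$. By (1) and (2) it is \'etale over $\PP^1$ away from the
roots of $f$. By (3), over each geometric root there are $N/r$ points, each of
local degree $r$. Suppose one of them has $v$ branches and delta invariant $e$.
Then $e\geq v-1$, and the point contributes at least $(r-v)+2e\geq r-1+e$ to the
order of the discriminant. So (2) forces $e=0$, and $T$ is smooth. It is
geometrically connected because $h^0(\mathscr E)=1$. It is a $G$-cover by (1),
with inertia of type $c$ by (3).
\end{proof}

\begin{lemma}\label{l:equations}
There are $O(n^{O(1)})$ affine schemes over $\FF_q$, each defined by $O(n)$
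equations of bounded degree in $O(n)$ variables which include the coefficients of
$f$, with the following property. For every $\FF$, the disjoint union of their
$\FF$-points is in bijection with $Y_{\mathbf d}(\FF)$, compatibly with $f$.
\end{lemma}

\begin{proof}
The structure constants, the unit, and the matrices of the action are
polynomials in $t$ of degree $O(n)$. We take their coefficients as variables. The
algebra axioms and conditions (1) and (2) become $O(n)$ equations of bounded
degree, after we add variables for the constant in (2) and for the inverses of
the quantities required to be nonzero.

The orbits of the action in Notation~\ref{n:model} form one constructible family
over $\mathbb Z$. So $\Omega=V(P_1,\dots,P_u)-V(R_1,\dots,R_v)$, for boundedly
many polynomials over $\FF_p$ of bounded degree. On substituting our variables,
$P_i$ and $R_i$ become polynomials in $t$ of degree $O(n)$. Condition (3) says
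that $f$ divides every $P_i$, and that $f=f_1\cdots f_v$, where $f_j$ is monic,
divides $R_i$ for $i<j$, and is prime to $R_j$. This factorization is unique. We
use one scheme for each choice of the degrees of the $f_j$. Finally, $f$ is
squarefree if and only if it is prime to $f'$.

Each divisibility by a monic polynomial is witnessed by a unique quotient. That a
monic $g$ is prime to $R$ is witnessed by a unique pair $(A,B)$ with $AR+Bg=1$ and
$\deg A<\deg g$. Adding the coefficients of the $f_j$ and of these witnesses as
variables finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:count}]
Put $\Gamma(x):=\prod_{i=1}^N(1-x^{-i})$. The group $\Aut(\mathscr E)$ is an
extension of a product $\prod_j\mathrm{GL}_{N_j}$, with $\sum_jN_j=N$, by a split
unipotent group. Hence $\Gamma(|\FF|)/|\Aut(\mathscr E)(\FF)|$ is a power of
$|\FF|$ times a Gaussian multinomial coefficient in $|\FF|^{-1}$. In particular
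it is a sum of at most $N!$ fixed powers of $|\FF|$.

By \cite[Theorem 12]{Ka01}, on each scheme of Lemma~\ref{l:equations} the
compactly supported cohomology of the Artin--Schreier sheaf of $Q$ has total
dimension $\exp(O(n))$. The same holds on $\Conf_n$, presented in the same way.
Moreover $b_{\FF_{q^\nu}}$ is the trace of the $\nu$th power of a permutation
matrix of size at most $|c|^n$. By Lemma~\ref{l:model} and the trace formula,
\[
\Gamma(q^\nu)S(\FF_{q^\nu})=\sum_\alpha m_\alpha\alpha^\nu
\quad\text{for all }\nu\geq1,
\]
with distinct complex numbers $\alpha$ and nonzero integers $m_\alpha$ satisfying
$\sum|m_\alpha|\leq\exp(O(n))$. The generating series of this sequence has a pole
at each $\alpha^{-1}$, so the hypothesis gives $|\alpha|\leq q^\theta$. Now take
$\nu=1$ and use $\Gamma(q)>1/4$.
\end{proof}

\section{Twisting by characters}\label{s:char}

In this section we show that the cohomology of $L$ vanishes in a linear range
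after any twist by a ray class character. We also allow some branch points to be
held fixed.

\subsection{The statement}

\begin{notation}\label{n:char}
Let $\Sigma\subset\A^1(\Fbar)$ be finite, and let $h$ be a monic squarefree
polynomial whose roots lie in $\Sigma$. Put $n':=n-\deg h$. Let $U_{\Sigma,h}$ be
the space of monic squarefree $g$ of degree $n'$ with no root in $\Sigma$, embedded
in $\Conf_n$ by $g\mapsto hg$. We call the roots of $g$ the \emph{moving points}.

Let $\chi$ be a lisse sheaf of rank one and finite order on $\A^1-\Sigma$. Write
$\chi^{(n')}$ for the sheaf on $U_{\Sigma,h}$ obtained by descending
$\chi^{\boxtimes n'}$. When it is defined over $\FF$, its trace at $g$ is the
product of the values of $\chi$ at the prime factors of $g$.
\end{notation}

\begin{proposition}\label{p:char}
There are $I\geq2$ and $J\geq1$, depending only on $G$, such that for all
$\Sigma$, $h$, and $\chi$,
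\[
H^i\bigl(U_{\Sigma,h},L\otimes\chi^{(n')}\bigr)=0
\qquad\text{whenever }n'>Ii+J.
\]
\end{proposition}

We treat tame $\chi$ in \S\ref{ss:tame} and wild $\chi$ in \S\ref{ss:wild}.

\subsection{Tame characters}\label{ss:tame}

Here is the topological input. We refer to \cite[\S2.1]{LL3} for bijective
Hurwitz modules. The space $\CHur^{c,S}$ is the union of those components of
$\Hur^{c,S}$ which do not come from a proper subset $(c',S')\subset(c,S)$.

\begin{theorem}[{\cite[Theorem 1.4.9 and Lemma 2.3.6]{LL3}}]\label{t:LL}
There are $I$ and $J$, depending only on $c$, with the following property. Let $S$
be a finite bijective Hurwitz module over $c$ and let $n'>Ii+J$. Then the map from
any component of $\CHur^{c,S}_{n'}$ to the configuration space of $n'$ points on
the underlying surface is an isomorphism on $H_i(-;\mathbb Q)$.
\end{theorem}

To apply it we need to know that fixing branch points and adding a character
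creates no new components.

\begin{lemma}\label{l:connected}
Take $\Sigma$, $h$, and $\chi$ over $\mathbb C$, and let $\mu_d$ be the image of
$\chi$. Let $Z$ be a component of $X_n(\mathbb C)$. Let $Z'\to U_{\Sigma,h}$ be
the fiber product of the restriction of $Z$ with the $\mu_d$-cover defined by
$\chi^{(n')}$. If $n'$ is large in terms of $G$, then $Z'$ is connected, and every
element of $c$ occurs in $Z'$ as the label of a moving point.
\end{lemma}

\begin{proof}
Label the branch points by their monodromy along disjoint arcs from a base point
near $\infty$. Among any $r|c|+1$ moving points, $r+1$ have the same label, and
braiding makes these adjacent with equal labels. Call $r$ of them a \emph{block}.
The total monodromy of a block is trivial, and the remaining labels still generate
$G$. Dragging the block around a loop therefore changes no other label, and
conjugates its own label by the monodromy of the loop. So a block can be taken
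anywhere and given any label in $c$.

Let $z\in\Sigma$. Take a block next to $z$, with label $g$, and move one of its
points around $z$ in a small circle. Suppose first that $z$ is not a root of $h$,
or that $g$ is the label of $z$. Then the cover is unchanged, while the
$\mu_d$-coordinate is multiplied by the local monodromy of $\chi$ at $z$. These
local monodromies generate $\mu_d$, so every component of $Z'$ is stable under
$\mu_d$. It remains to treat the case $d=1$.

If $z$ is a root of $h$ and $g$ is arbitrary, the same move conjugates the label
of $z$ by $g^{\pm1}$. We then return the moving points to their places without
crossing the arcs to the roots of $h$. The labels of the other roots of $h$ are
unchanged. Since $c$ is a generating conjugacy class, we can in this way give all
roots of $h$ one prescribed label. Using $|c|$ disjoint blocks, we can then
arrange that every element of $c$ labels a moving point.

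Bring two tuples in the $B_n$-orbit defining $Z$ to this form. They have the same
product in the group with generators $[g]$, $g\in c$, and relations
$[x][y][x]^{-1}=[xyx^{-1}]$. Cancelling the labels of the roots of $h$, their
moving parts also have the same product. The Conway--Parker theorem, in the form
\cite[Theorem 3.1]{Woo}, says that sufficiently long generating tuples with the
same product in this group are braid equivalent. So the moving parts are
equivalent under $B_{n'}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:char} for $\chi$ tame on $\PP^1$]
Such a $\chi$ is a tensor product of Kummer sheaves in the functions $t-z$,
$z\in\Sigma$. Lift $\Sigma$, and with it $h$ and $\chi$, to the Witt vectors of
$\Fbar$. The ordered configuration spaces of $\A^1$ and $\A^1-\Sigma$ have
relative normal crossings compactifications. By \cite[Proposition 7.7]{EVW},
their finite \'etale covers have the same cohomology in the special and generic
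fibers, equivariantly for the symmetric group. This applies to
$\pi_*\Ql\otimes\chi^{(n')}$, to $\chi^{(n')}$, and to $H^0(X_n)$. As $\pi_*\Ql$
is geometrically the sum of $L$ and the constant sheaf $H^0(X_n)$, we may work
over $\mathbb C$.

Let $D$ be a large disc punctured at $\Sigma$. There is a bijective Hurwitz
module with $0$-set $\Hom(\pi_1(D),G)$, whose Hurwitz spaces parameterize covers
of $D$ with moving branch points of type $c$ \cite[Example 2.1.3]{LL3}. Let $S$
be its product with $\mu_d$, on which braids act through $\chi^{(n')}$. This is
again a bijective Hurwitz module, since braids supported in an unpunctured disc
act trivially on $\mu_d$ and all braids act on it by translations.

By Lemma~\ref{l:connected}, $Z'$ is a component of $\Hur^{c,S}_{n'}$. Choose a
minimal subset $(c',S')\subset(c,S)$ from which $Z'$ comes. The same lemma gives
$c'=c$, so $Z'$ is a component of $\CHur^{c,S'}_{n'}$. After increasing $J$ to
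cover the hypothesis of that lemma, Theorem~\ref{t:LL} shows that
$H^i(U_{\Sigma,h},\Ql)\to H^i(Z',\Ql)$ is an isomorphism for $n'>Ii+J$.

Write the pushforward of $\Ql$ from $Z$ as $\Ql\oplus L_Z$. Then
$\Ql\oplus(L_Z\otimes\chi^{(n')})$ is a summand of the pushforward of $\Ql$ from
$Z'$. So $H^i(U_{\Sigma,h},L_Z\otimes\chi^{(n')})=0$. We conclude because
$L=\bigoplus_ZL_Z$.
\end{proof}

\subsection{Wild characters}\label{ss:wild}

Suppose $\chi$ is wildly ramified at $z\in\Sigma\cup\{\infty\}$. Put $y=t$ if
$z=\infty$ and $y=1/(t-z)$ otherwise. In both cases $y(z)=\infty$, the point
$t=\infty$ has $y\in\{0,\infty\}$, and scaling $y$ is an affine transformation of
the $t$-line. We regard $\chi$ as a sheaf in the variable $y$.

\begin{lemma}\label{l:ula}
Let $\mathscr F$ be the sheaf $\chi(\tau/\epsilon)$ on the
$(\tau,\epsilon)$-plane, extended by zero across $\epsilon=0$. Near the points
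$(\tau,0)$ with $\tau\neq0$, it is universally locally acyclic over the
$\epsilon$-line.
\end{lemma}

\begin{proof}
By \cite[Corollary 6.6]{LZ} it is enough to prove local acyclicity, that is, the
vanishing of the nearby cycles at these points. Simultaneous scaling of $\tau$
and $\epsilon$ preserves $\mathscr F$ and permutes the points transitively. By
constructibility it suffices to treat the generic point of $\{\epsilon=0\}$.

Let $K'$ be the fraction field of the strict henselization there, and let $K$ be
that of the $\epsilon$-line at $0$. The stalk of the nearby cycles is the Galois
cohomology of $K'K^{\rm sep}$ with coefficients in $\chi(\tau/\epsilon)$. This
field contains the maximal tame extension of $K'$, so its Galois group is
pro-$p$. Hence the stalk vanishes unless $\chi(\tau/\epsilon)$ comes from a
character of $\Gal(K^{\rm sep}/K)$.

Some power of $\chi$ has order exactly $p$ on inertia at $z$. It is given there by
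the Artin--Schreier class of a nonzero polynomial $g(y)$ all of whose exponents
are prime to $p$. Suppose the class of $g(\tau/\epsilon)$ came from $K$. Then
$g(\tau/\epsilon)-g_1(1/\epsilon)=x^p-x$ for some $x\in K'$ and some polynomial
$g_1$ over $\Fbar$ with exponents prime to $p$. Since $\tau$ is transcendental,
the left side has a pole in $\epsilon$ of order prime to $p$. This is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:char} for $\chi$ wild]
We prove vanishing for $i<n'/2$. Let $P$ be the cover of $U_{\Sigma,h}$ on which
the moving points are ordered, and let
$\mathscr N=\widetilde L\otimes\chi^{\boxtimes n'}$. By transfer it suffices to
show $H^i(P,\mathscr N)=0$.

The $y$-coordinates of the moving points give an open immersion
$j:P\to\PP^{n'}$. Use homogeneous coordinates $\tau_1,\dots,\tau_{n'},\epsilon$,
with $y_i=\tau_i/\epsilon$, and let $H=\{\epsilon=0\}$. Put
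$\mathscr A:=Rj_*\mathscr N$. By (D1) and (D4), the map
\[
H^i(P,\mathscr N)=H^i(\PP^{n'},\mathscr A)\to H^i(H,\mathscr A|_H)
\]
is injective for $i<n'$. By (D2), $\mathscr A|_H$ has depth $\geq n'-1$. We claim
it is supported on the locus where every nonzero $\tau_i$ equals some other
$\tau_{i'}$. That locus has dimension at most $n'/2-1$, so the claim and (D3)
place $\mathscr A|_H$ in degrees $\geq n'/2$, as required.

To prove the claim, we work on the punctured affine cone, by smooth base change.
Consider a point with $\epsilon=0$ at which $\tau_1$ is nonzero and differs from
the other $\tau_i$. Let $Y$ be the affine space with coordinates
$\tau_2,\dots,\tau_{n'},\epsilon$. Near our point, the preimage of $P$ is
$\A^1\times Y^\circ$ for an open set $Y^\circ\subset Y$ on which $\epsilon\neq0$.

Since $L$ is equivariant for affine transformations, we may multiply the
$y$-coordinates of all $n$ branch points by $\epsilon$ without changing
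$\widetilde L$. They become $\tau_1,\dots,\tau_{n'}$ and the $\epsilon\,y(z')$,
for $z'$ a root of $h$, where $\epsilon\cdot\infty=\infty$. The last $n-1$ of
these define a morphism $Y\to(\PP^1)^{n-1}$. At our point, the first branch point
is distinct from them and from $t=\infty$.

Put $Y':=Y\times_{(\PP^1)^{n-1}}\overline P$. The map $Y'\to Y$ is proper and is
an isomorphism over $Y^\circ$. Let $j':Y^\circ\to Y'$ be the inclusion. By proper
base change, it suffices to show that $R(1\times j')_*\mathscr N$ vanishes at the
points of $\A^1\times Y'$ above ours. By Lemma~\ref{l:local}, \'etale locally
there $\mathscr N=\chi(\tau_1/\epsilon)\otimes\mathscr G$ with $\mathscr G$
pulled back from $Y^\circ$. By Lemma~\ref{l:ula} and
\cite[Th.\ finitude, Appendice, 2.10]{SGA45},
\[
R(1\times j')_*\mathscr N\simeq\mathscr F\otimes Rj'_*\mathscr G.
\]
The right side vanishes along $\epsilon=0$ because $\mathscr F$ does.
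\end{proof}

\section{Restricting to hypersurfaces}\label{s:hyp}

In this section we bound $S(\FF)$ for $Q$ of high rank. Fix $I$ and $J$ as in
Proposition~\ref{p:char} and put $R_n:=(n-J)/I$. The case $\Sigma=\emptyset$,
$\chi=1$ of that proposition reads
\begin{equation}\label{e:stable}
H^i(\Conf_n,L)=0\qquad\text{for }i<R_n.
\end{equation}

\subsection{A Lefschetz theorem}

\begin{definition}\label{d:good}
View $\PP^n$ as the space of nonzero polynomials of degree at most $n$ up to
scalars, and let $j:\Conf_n\to\PP^n$ be the inclusion. Let $H=\{\Phi=0\}$ be a
hypersurface. A point $x\in H$ is \emph{good} if $x$ has a simple root
$z\in\A^1$ such that $d\Phi_x\bigl(x/(t-z)\bigr)\neq0$. In other words, moving
$z$ alone changes $\Phi$ to first order. The remaining points of $H$ are
\emph{bad}, and they form a closed set. Let $H^\circ$ be the set of good points in
$\Conf_n$. It is smooth of pure dimension $n-1$.
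\end{definition}

\begin{lemma}\label{l:basechange}
Let $j^\circ:H^\circ\to H$ be the inclusion. The natural map
$(Rj_*L)|_H\to Rj^\circ_*(L|_{H^\circ})$ is an isomorphism at every good point.
\end{lemma}

\begin{proof}
Near a good point $x$, this is the base change map for $j$ along $H\to\PP^n$. The
sheaf $L$ is a summand of the pushforward of $\widetilde L$ along the finite map
$(\PP^1)^n\to\PP^n$. So by proper base change it is enough to prove the analogous
statement for $\widetilde L$ at each point of $(\PP^1)^n$ over $x$. By symmetry,
we may assume the root $z$ of Definition~\ref{d:good} is the first coordinate. By
proper base change again, we may pass to the points of the space $O$ of
Notation~\ref{n:FM} lying over it.

Near those points, the derivative of $\Phi$ with respect to $z_1$ is nonzero. So
the preimage of $H$ is \'etale over $\overline P$, while $O$ is smooth over
$\overline P$. By Lemma~\ref{l:local} and smooth base change, both sides of the
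base change map are the pullback of the same direct image on $\overline P$.
\end{proof}

\begin{proposition}\label{p:lefschetz}
If the bad locus of $H$ has dimension at most $n-D$, then $H^i(H^\circ,L)=0$ for
$i<\min(D-2,R_n)$.
\end{proposition}

\begin{proof}
Put $\mathscr A:=Rj_*L$. The complement of $H$ is affine. By (D1) and (D4), the
map $H^i(\Conf_n,L)\to H^i(H,\mathscr A|_H)$ is surjective for $i<n-1$. Since
$R_n\leq n-1$, \eqref{e:stable} gives $H^i(H,\mathscr A|_H)=0$ for $i<R_n$.

Both complexes in Lemma~\ref{l:basechange} have depth $\geq n-1$, by (D1) and
(D2). Their cone has depth $\geq n-2$ and is supported on the bad locus. By (D3)
it lies in degrees $\geq D-2$. So $H^i(H,\mathscr A|_H)\to H^i(H^\circ,L)$ is
surjective for $i<D-2$.
\end{proof}

\subsection{Polynomials of high rank}

\begin{notation}\label{n:rank}
Let $V$ be the space of polynomials of degree less than $n$, and identify it with
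$M_n$ by adding $t^n$. For $0<E\leq n$, let $\Xi_E\subset V^\vee$ be the set of
linear forms that vanish on
\[
\{wu:\deg u<n-e\}
\]
for some integer $0\leq e<E$ and some nonzero $w$ of degree at most $e$. Up to
scalars $w$ depends on $e$ parameters, and this subspace has codimension $e$. So
the closure $\overline\Xi_E$ is a cone of dimension less than $2E$.

Suppose $Q$ has degree exactly $k\geq1$, with leading form $Q_k$ on $V$. For
$k\geq2$, its \emph{Birch rank} $\kappa$ is the codimension in $V$ of
$\{dQ_k=0\}$. We say $Q$ has \emph{high rank at level $E$} if $k=1$ and
$Q_1\notin\Xi_E$, or if $k\geq2$ and $\kappa\geq3E$.
\end{notation}

\begin{proposition}\label{p:high}
If $Q$ has high rank at level $E$, then
$S(\FF)\ll|\FF|^{\,n+1-\frac12\min(E/2,R_n)}$.
\end{proposition}

\begin{proof}
Let $x_n$ denote the coefficient of $t^n$, and let $\widehat Q$ be the
homogenization of $Q$ with respect to $x_n$. For $v\in\Fbar$, put
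$H_v:=\{\widehat Q=vx_n^k\}$. We first show that the bad locus of $H_v$ has
dimension at most $n-E/2$.

Write $x\in\PP^n$ as $wu$, where $u$ is the product of $t-z$ over the simple roots
$z\in\A^1$ of $x$. Put $e:=n-\deg u$. Then $\deg w\leq e$, and $x$ has at most
$n-e/2$ distinct roots in $\A^1$. So the locus where $e\geq E$ has dimension at
most $n-E/2$.

Suppose $x$ is bad and $e<E$. The polynomials $x/(t-z)$, for $z$ a root of $u$,
span $\{wu':\deg u'<n-e\}$. Since $dx_n$ vanishes on $V$, we get
$d\widehat Q_x|_V\in\Xi_E$. For $k=1$ this contradicts the hypothesis. For
$k\geq2$, let $B$ be the affine cone on which
$d\widehat Q_x|_V\in\overline\Xi_E$. Its intersection with $\{x_n=0\}$ is the
preimage of $\overline\Xi_E$ under $dQ_k:V\to V^\vee$. The local fiber dimension
of this homogeneous map is upper semicontinuous and invariant under scaling. It
is therefore largest at the origin, where it equals $n-\kappa$. Hence
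\[
\dim\PP(B)\leq\dim(B\cap\{x_n=0\})<n-\kappa+2E\leq n-E.
\]
This proves the bound on the bad locus.

Now let $U\subset\Conf_n$ be the open set where $dQ\neq0$. The fibers of
$Q:U\to\A^1$ are the varieties $H_v^\circ$. By constructibility,
$\dim H^*_c(H_v^\circ,L)$ is bounded independently of $v$.
Proposition~\ref{p:lefschetz} and \eqref{e:deligne} give, uniformly in
$v\in\FF$,
\[
\sum_{f\in H_v^\circ(\FF)}\tilde a_\FF(f)\ll|\FF|^{\,n-\frac12\min(E/2,R_n)}.
\]
Multiply by $\psi_\FF(v)$ and sum over $v$. The remaining points lie in
$\Conf_n-U$, which has dimension at most $n+1-E/2$, and we bound their
contribution trivially.
\end{proof}

\section{Proof of the main estimate}\label{s:proof}

We prove Theorem~\ref{t:main} by induction on $k$. By Proposition~\ref{p:count},
at each stage it is enough to find $\delta_k>0$ and $C$, depending only on $G$
and $k$, such that
\begin{equation}\label{e:goal}
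S(\FF)\ll|\FF|^{(1-\delta_k)n+C}.
\end{equation}

\subsection{Linear phases}

\begin{lemma}\label{l:linear}
The bound \eqref{e:goal} holds for $k=1$, with $\delta_1=1/(8I)$.
\end{lemma}

\begin{proof}
Take $E=n/(2I)$. If $Q$ has high rank at level $E$, we apply
Proposition~\ref{p:high}. Otherwise its linear part, possibly zero, vanishes on
$\{wu:\deg u<n-e\}$ for some $e<E$ and some nonzero $w$ of degree at most $e$.
This condition is linear in $w$, so we may take $w\in\FF_q[t]$. Put
$l:=e-\deg w$. Then $Q(f)$ depends only on $f\bmod w$ and on the $l$ coefficients
of $f$ following the leading one.

Each squarefree $f\in M_n(\FF)$ is uniquely $hg$, where $h$ is a monic squarefree
divisor of $w$ and $g$ is monic, squarefree, and prime to $w$. There are at most
$2^E$ choices of $h$. Fix one. Then $\psi_\FF(Q(hg))$ depends only on the class of
$(g,g/t^{\deg g})$ in the group
\[
A:=(\FF[t]/w)^\times\times
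\frac{1+t^{-1}\FF[[t^{-1}]]}{1+t^{-l-1}\FF[[t^{-1}]]},
\]
which has order at most $|\FF|^E$. By Parseval and Cauchy--Schwarz, this function
is a linear combination of characters of $A$ whose coefficients have total
absolute value at most $|\FF|^{E/2}$.

Let $\Sigma$ be the set of roots of $w$. By class field theory, each character of
$A$ is the trace function of $\chi^{(n')}$ for some $\chi$ as in
Notation~\ref{n:char}, with Swan conductors at most $E$. The dimension of
$H^*_c(U_{\Sigma,h},L\otimes\chi^{(n')})$ is bounded independently of $\FF$ and
$\chi$. Indeed, after ordering the moving points this follows from the continuity
of complexity under pullbacks and tensor products \cite[Theorem 1.1]{QST}, because
a sheaf on a curve with bounded conductor has bounded complexity
\cite[\S7]{QST}.

By Proposition~\ref{p:char} and \eqref{e:deligne}, each character sum is
$\ll|\FF|^{n'-R_{n'}/2}\leq|\FF|^{n-R_n/2}$. So
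$S(\FF)\ll|\FF|^{n+E/2-R_n/2}$, and this exponent is $n-n/(4I)+J/(2I)$.
\end{proof}

\subsection{Forms of low rank}

For a $k$-linear form $T$ over a finite field $\FF$, the \emph{analytic rank} is
$\AR_\FF(T)=-\log_{|\FF|}\EE\,\psi_\FF(T)$. The \emph{partition rank}
$\PR_\FF(T)$ is the least number of terms in an expression of $T$ as a sum of
products of two multilinear forms in complementary nonempty sets of arguments.
We use the following results.
\begin{enumerate}
\item[(R1)] Analytic rank is additive in direct sums, does not increase on
restriction to subspaces, and is at most the partition rank \cite{Lov}.
\item[(R2)] If $|\FF|$ is large in terms of $k$ and an upper bound for
$\AR_\FF(T)$, then $\PR_\FF(T)\leq2^{k-1}\AR_\FF(T)+1$ \cite[Theorem 1]{CM}.
\item[(R3)] Over an algebraically closed field of characteristic greater than
$k$, a form of degree $k$ and Birch rank $\kappa$ is a sum of $O_k(\kappa)$
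products of two forms of smaller degree \cite[\S1]{KLP}.
\end{enumerate}

\begin{lemma}\label{l:lowrank}
For $k\geq2$ there is $C_k\geq1$ with the following property. Let $p>k$, and let
$Q_k$ be a nonzero form over $\FF_q$ of degree $k$ and Birch rank $\kappa$. Over
every sufficiently large finite extension $\FF$, we have
$Q_k=\sum_{i=1}^sA_iB_i$, where $s\leq C_k\kappa$ and the $A_i$ and $B_i$ are
forms of degree less than $k$.
\end{lemma}

\begin{proof}
Let $T$ be the symmetric $k$-linear form with $T(x,\dots,x)=Q_k(x)$. By (R3) and
polarization, $T$ has partition rank $O_k(\kappa)$ over some $\FF_{q^{\nu_0}}$.
We descend by interpolation, an idea also used in \cite{CY}.

Let $|\FF|\geq\nu_0$, and write $\FF':=\FF\cdot\FF_{q^{\nu_0}}=\FF(\alpha)$, of
degree $\nu\leq\nu_0$ over $\FF$. Identify $\FF'$ with the polynomials in $\alpha$
of degree less than $\nu$. Put $u:=\lceil\nu/k\rceil$, so that $k(u-1)<\nu$. The
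sum of the evaluations at $u$ distinct elements of $\FF$ is a nonzero linear form
$\phi:\FF'\to\FF$. The $\FF$-multilinear form $\phi\circ T_{\FF'}$ has analytic
rank $\nu\AR_{\FF'}(T)$. Restrict it to vectors whose entries have degree less
than $u$ in $\alpha$. A product of $k$ such entries has degree less than $\nu$, so
the restriction is the direct sum of $u$ copies of $T$. By (R1),
\[
\AR_\FF(T)\leq\frac\nu u\AR_{\FF'}(T)\leq k\PR_{\FF'}(T)=O_k(\kappa).
\]
Now apply (R2), noting that $\kappa\geq1$, and set all arguments equal.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

Lemma~\ref{l:linear} gives the case $k=1$. Let $k\geq2$, and assume the theorem in
degree $k-1$, with exponent $\delta_{k-1}\leq1/(8I)$. We may assume that $Q$ has
degree exactly $k$. Put
\[
E:=\frac{\delta_{k-1}n}{6C_k},\qquad\delta_k:=\frac{\delta_{k-1}}{24C_k}.
\]
If $\kappa\geq3E$, then Proposition~\ref{p:high} gives \eqref{e:goal}.

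Otherwise, Lemma~\ref{l:lowrank} gives $Q_k=\sum_{i=1}^sA_iB_i$ over every large
$\FF$, with $s\leq\delta_{k-1}n/2$. By orthogonality of characters,
\[
\psi_\FF(Q)=|\FF|^{-s}\sum_{y,z\in\FF^s}
\psi_\FF\Bigl(Q-Q_k+\sum_{i=1}^s\bigl(y_iB_i+z_i(A_i-y_i)\bigr)\Bigr).
\]
Every phase on the right has degree at most $k-1$. The induction hypothesis is
uniform in the field and in the polynomial, so it gives
\[
|S(\FF)|\leq|\FF|^s\cdot C^n|\FF|^{(1-\delta_{k-1})n+C}
\ll|\FF|^{(1-\delta_{k-1}/2)n+C}.
\]
This proves \eqref{e:goal} and completes the induction.\qed

\section{Applications}\label{s:app}

\subsection{Proof of Theorem~\ref{t:sets}}\label{ss:proof-sets}

We first identify $a$ and $b$ for the two families of groups in the introduction.

\begin{example}\label{x:Sd}
Let $G=S_d$ with $d\geq3$, and let $c$ be the class of transpositions. A field
counted by $N_d(f)$ is geometrically connected. Its geometric monodromy group is
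transitive and generated by transpositions, hence is $S_d$. So
$a(f)=d!\,N_d(f)$. By the theorem of Clebsch and Hurwitz, $X_n(\mathbb C)$ is
connected for large even $n$. By the comparison used in \S\ref{ss:tame}, $b=1$.
\end{example}

\begin{example}\label{x:CL}
Let $G=H\rtimes\{\pm1\}$ with $H$ abelian of odd order, let $c=G-H$, and let $n$
be even. A surjection counted by $a(f)$ has quadratic subfield
$\FF_q(t,\sqrt f)$, and by class field theory it restricts to a surjection
$\Cl_f\to H$. Each such surjection has $|H|$ extensions, so
$a(f)=|H|\cdot|\Surj(\Cl_f,H)|$. For $n$ large, the lifting invariant identifies
the geometric components of $X_n$ with $(\wedge^2H)(-1)$; see \cite{Woo} and
\cite[\S12]{LWZ}. So $b=1$ if $q-1$ is prime to $|H|$.
\end{example}

Theorem~\ref{t:sets} follows from these examples and the next statement.

\begin{theorem}\label{t:sets-general}
For $G$ and $c$ as in Notation~\ref{n:a} and $k\geq1$, there are $\delta>0$ and
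$C$ with the following property. If $q>C$ is prime to $k!\,|G|$, if $n>C$, and if
$Z\subset M_n(\FF_q)$ is defined in degree $k$, then
\[
\Bigl|\sum_{f\in Z}a(f)-b\,|Z^{\rm sf}|\Bigr|\leq q^{(1-\delta)n}.
\]
\end{theorem}

\begin{proof}
If $Z=\{Q_1=\dots=Q_s=0\}$, its indicator function is the average of
$\psi(\sum_iy_iQ_i)$ over $y\in\FF_q^s$. Apply Theorem~\ref{t:main} to each term.
\end{proof}

\subsection{Proof of Theorem~\ref{t:patterns}}

By Examples~\ref{x:Sd} and~\ref{x:CL}, it suffices to prove the following.

\begin{theorem}\label{t:patterns-general}
For $1\leq j\leq m$, let $(G_j,c_j)$ be as in Notation~\ref{n:a}, with associated
$a_j$ and $b_j$. Let $p$ be a prime which is large in terms of $m$ and the $G_j$.
There is $\beta>0$ such that, uniformly in $n$ and in the system
$\lambda_1,\dots,\lambda_m$ of finite complexity,
\[
\EE_x\prod_{j=1}^ma_j(\lambda_j(x))
=b_1\cdots b_m\,\EE_x\prod_{j=1}^m\mu^2(\lambda_j(x))
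+O\bigl(\exp(-n^\beta)\bigr).
\]
\end{theorem}

Write $\Lambda(g_1,\dots,g_m):=\EE_x\prod_jg_j(\lambda_j(x))$. Norms are taken
with respect to the uniform probability measure on $M_n(\FF_p)$, and a
\emph{phase} means $\psi(Q)$ with $\deg Q<m$. We use two results on the Gowers
norm $U^m$, for $p>m\geq2$.
\begin{enumerate}
\item[(G1)] If all $|g_j|\leq1$, then
$|\Lambda(g_1,\dots,g_m)|\leq\min_j\|g_j\|_{U^m}$. This is the generalized von
Neumann inequality \cite{GT}, \cite[Theorem 2.3]{GW}.
\item[(G2)] There is $C=C(p,m)$ such that, if $|g|\leq1$ and
$\|g\|_{U^m}\geq\eta$, then $|\EE\,g\varphi|\geq\exp(-C\log^C(2/\eta))$ for some
phase $\varphi$. This is Mili\'cevi\'c's inverse theorem \cite{Mil}.
\end{enumerate}

The functions $a_j$ are not bounded. To get around this we apply (G2) to dual
functions, a device called stashing in \cite{Man}.

\begin{lemma}\label{l:stash}
There is $C=C(p,m)$ such that the following holds. Suppose $\|g_i\|_{2m}\leq1$ for
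all $i$, and $|\Lambda(g_1,\dots,g_m)|\geq\eta>0$. Then for each $j$ there is a
phase $\varphi$ with $|\EE\,g_j\varphi|\geq\exp(-C\log^C(2/\eta))$.
\end{lemma}

\begin{proof}
Fix $i\neq j$ and put
\[
F_i(f):=\EE\Bigl[\ \prod_{i'\neq i}g_{i'}(\lambda_{i'}(x))\ \Bigm|\
\lambda_i(x)=f\Bigr].
\]
The random variables $\lambda_{i'}(x)$ are uniform and pairwise independent, so
$|F_i|\leq1$ by H\"older's inequality. Since $\Lambda=\EE\,g_iF_i$, we have
$\|F_i\|_2\geq\eta$. Thus replacing $g_i$ by $\overline{F_i}$ gives
$\Lambda\geq\eta^2$.

Put $T:=2m/\eta^2$, and set each of the other functions to zero where its absolute
value exceeds $T$. This changes $g_{i'}$ by at most $|g_{i'}|^2/T$, which has
$L^m$ norm at most $1/T$. So it changes $\Lambda$ by at most $m/T=\eta^2/2$. By
(G1), $\|F_i\|_{U^m}\geq\eta^2/(2T^{m-1})$. By (G2), there is a phase $\varphi_i$
with $|\EE\,\varphi_iF_i|\geq\exp(-C\log^C(2/\eta))$. The left side is the
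absolute value of the original $\Lambda$ with $g_i$ replaced by $\varphi_i$.

Repeat this for each $i\neq j$ in turn. After $m-1$ steps all $g_i$ with $i\neq j$
are phases, and $|\Lambda|$ satisfies a lower bound of the same shape with a
larger $C$. Now parameterize $x$ affinely by $f=\lambda_j(x)$ and a point of the
kernel of the linear part of $\lambda_j$. For each such point,
$\prod_{i\neq j}\varphi_i(\lambda_i(x))$ is a phase in $f$. So $\Lambda$ is an
average of correlations of $g_j$ with phases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:patterns-general}]
A $2m$-tuple of surjections counted by $a_j(f)$ is a surjection onto a subgroup of
$G_j^{2m}$, split at $\infty$ and with reduced discriminant $f$. For $p$ large,
the number of these with $\deg f=n$ is $O(p^nn^{O(1)})$, by the upper bound in
Malle's conjecture \cite[Theorem 10.1.8]{LL2}; see also \cite{ETW}. The $b_j$ are
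bounded by the Conway--Parker theorem. So $a_j$, $b_j\mu^2$, and $\tilde a_j$ all
have $L^{2m}$ norm at most some $B\geq1$ with $B=O(n^{O(1)})$.

The difference to be estimated is
\[
\sum_{j=1}^m\Lambda(b_1\mu^2,\dots,b_{j-1}\mu^2,\tilde a_j,a_{j+1},\dots,a_m).
\]
Write the absolute value of the $j$th term as $B^m\eta$. By
Theorem~\ref{t:main}, for large $n$ the correlation of $\tilde a_j/B$ with any
phase is at most $p^{-\delta n/2}$. If $\eta>0$, Lemma~\ref{l:stash} then gives
$C\log^C(2/\eta)\geq(\delta n/2)\log p$. Hence
$B^m\eta=O(\exp(-n^\beta))$ for any $0<\beta<1/C$.
\end{proof}

\section{Further questions}\label{s:questions}

The most interesting sets left out by Theorem~\ref{t:sets} are the values of a
polynomial, such as $g^2+1$ or $g^3-h^2$. These families fail to be transverse to
the singularities of $L$ along loci of bounded codimension, so the argument of
\S\ref{s:hyp} gives no useful range. The answer can also change. For example, every
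$G$-cover of the line branched at the roots of a polynomial $P$ pulls back to a
cover branched at $P(g)$. One may ask whether such pullbacks are the only source
of bias. The correlation of $a(f)$ with $a(f+1)$ presents the same difficulty.

Theorem~\ref{t:patterns} is stated over prime fields because the inverse theorem
produces polynomials over $\FF_p$. Over $\FF_q$ these may have degree comparable
to $q$, which is too large for Proposition~\ref{p:count}. It would be good to
remove this restriction.

Finally, the vanishing theorems of \S\ref{s:char} already allow fixed branch
points. We expect that the method extends to several classes of inertia, and to
the Hurwitz modules that govern Selmer groups of quadratic twists in \cite{LL3}.
We have not carried this out.

\end{document}
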